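\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{remark}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

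\title[Conductor-discriminant inequality]{A short proof of the
conductor-discriminant inequality for tamely ramified cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the conductor-discriminant inequality of Obus,
Srinivasan, and Stewart for curves $y^n=f(x)$ over a discretely valued field
whose residue field is perfect of characteristic prime to $n$. The original
proof rests on a companion paper, which analyzes the multiplicity $2$ points of
the branch divisor and treats the exceptional cases through the classification
of rational double points. We replace that analysis by one weighted blowup and
an estimate coming from the Euclidean algorithm.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the conductor-discriminant inequality for $\Z/n$-covers
of $\P^1$ in residue characteristic prime to $n$. The inequality is due to Obus,
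Srinivasan, and Stewart (\cite{OSS}, completed by \cite{Ste}). It extends the
hyperelliptic case, proved by Obus and Srinivasan (\cite{OS}), and goes back to
work of Ogg, Saito, and Liu in genus $1$ and $2$ (\cite{Ogg}, \cite{Sai},
\cite{Liu94}).

\subsection{Main theorem}

Let $\O_K$ be an excellent Henselian discrete valuation ring with fraction field
$K$, valuation $\nu_K$, and perfect residue field $k$ of characteristic
$p\geq0$. Let $X$ be a nice (smooth, projective, geometrically integral) curve
over $K$, and write $\Sw(X/K)$ for the Swan conductor of
$H^1(X_{\ol K},\Q_\ell)$, where $\ell\neq p$. A proper flat regular
$\O_K$-model $\X$ of $X$ has \emph{Artin conductor}
\[
\Art(\X/\O_K)=\chi(X_{\ol K})-\chi(\X_{\ol k})-\Sw(X/K).
\]
For a cyclic cover of $\P^1_K$, this is to be compared with the following
invariant from \cite{OSS}.

\begin{defn}
Let $f\in\O_K[x]$ be non-constant and $n$th power-free. Homogenize $f$ to a
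binary form of degree $n\lceil\deg(f)/n\rceil$, and take the product of the
distinct irreducible factors of this form in $\O_K[x_0,x_1]$, one of which may
be a uniformizer. The discriminant of the product, which is well defined up to a
unit, is the \emph{$n$-adapted discriminant} $\disc_n(f)$.
\end{defn}

\begin{theorem}[Conductor-discriminant inequality]\label{Tmain}
Suppose that $p\nmid n$, that $f\in\O_K[x]$ is $n$th power-free, and that
$y^n=f(x)$ is an affine equation for a nice curve $X$ of genus at least $1$.
Then $X$ has a proper flat regular $\O_K$-model $\X_f$ with
\[
-\Art(\X_f/\O_K)\leq(n-1)\,\nu_K(\disc_n(f)).
\]
\end{theorem}

The same bound then holds for the minimal regular model (see \S\ref{Sreduce}).
It also holds for the conductor exponent of the Jacobian of $X$, which is at
most $-\Art(\X_f/\O_K)$ by \cite[Proposition~1]{Liu94}. For earlier bounds on
the conductor exponent, see the thesis of Kohls (\cite{Koh}).

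\subsection{Method of proof}

We take $\X_f$ to be the minimal resolution of the normalization of
$\P^1_{\O_K}$ in $K(X)$. As in \cite{OS} and \cite{OSS}, the theorem reduces to
an inequality at each singular point of the branch divisor, and points of
multiplicity at least $3$ are handled by blowing up. The difficulty lies in
multiplicity $2$. In \cite{OSS} and \cite{Ste}, such a point is blown up
repeatedly until the branch divisor has normal crossings, and the contributions
of all the resulting curves and Hirzebruch--Jung chains are added up. The total
sometimes has the wrong sign. Those cases are classified and identified as
rational double points, whose known resolutions show that enough curves can be
contracted.

We work instead with the Euler characteristic $\rho(P)$ of the fiber of the
\emph{minimal} resolution over a point $P$. Every modification of the base gives
an upper bound for $\rho(P)$, so we may choose a convenient one. At the double
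points where an ordinary blowup does not suffice, we make a single weighted
blowup. Its exceptional curve has just three special points, however singular
$P$ is. Above each of them, the cover is described by an equation $z^i=uv^j$,
and the Euclidean algorithm shows that this equation contributes at most
$i/\gcd(i,j)$. Adding the three bounds gives the inequality we need. No result
of \cite{OSS} or \cite{Ste} is used, and neither is semistable reduction, the
structure theory of cyclic quotient singularities, or the classification of
rational double points.

\subsection{Related work}

The bookkeeping with $\delta$-invariants in \S\ref{Srephrase} comes from
\cite{OS}, where its core is credited to a referee, and from its extension in
\cite[\S9]{OSS}. Our local term $c(P)$ is a variant of the
conductor-discriminant contribution defined there. Proposition~\ref{Pswan} is
equivalent to \cite[Proposition~4.1]{OSS}; we prove it by reduction modulo
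$\ell$, in the manner of Deligne and Vidal (\cite{Ill}, \cite{Vid}).
Lemma~\ref{Leuclid} is a coarse form of the classical Hirzebruch--Jung
algorithm (see \cite{PP}). Over $\mathbb C$, the star-shaped resolutions
underlying \S\ref{Sdouble} are familiar from Orlik and Wagreich (\cite{OW}), and
weighted blowups are used to resolve surfaces in, for instance, \cite{AMO}. Our
contribution is to show that these resolutions, estimated coarsely, give the
required inequality, and in a form that passes through the induction.

\subsection{Outline of paper}

In \S\ref{Sreduce} we normalize $K$ and $f$, and in \S\ref{Sswan} we compute the
contribution of the generic fiber to the Artin conductor. In \S\ref{Srho} we
define and estimate $\rho$. In \S\ref{Srephrase} we express the difference
between the two sides of Theorem~\ref{Tmain} through local terms. In
\S\ref{Sdouble} we bound these terms at double points, and in \S\ref{Sproof} we
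finish by induction.

\section*{Notation and conventions}

We fix a uniformizer $\pi_K$, with $\nu_K(\pi_K)=1$. If $L/K$ is finite and
separable, then $\Delta_{L/K}$ is the valuation of its discriminant. The symbol
$\chi$ denotes the $\ell$-adic Euler characteristic with compact support. It
ignores nilpotents and is additive over locally closed decompositions. By the
Riemann--Hurwitz formula, it is multiplicative in cyclic \'etale covers of
smooth curves of degree prime to $p$.

A \emph{model} is integral, proper, and flat over $\O_K$, but need not be
normal. By \emph{parameters} of a regular local ring we mean a regular system of
parameters. Let $\Y$ be a model of $\P^1_K$. For a prime divisor $\Gamma$ at
whose generic point $\Y$ is regular, put
\[
g_\Gamma=\gcd(n,\ord_\Gamma f).
\]
We write $f\sim\varphi$ at a point $P\in\Y$ if $f/\varphi$ is the product of a
unit at $P$ and an $n$th power in $K(x)$. Sums over points always run over
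closed points.

\section{Reduction to the case of a complete field and monic factors}
\label{Sreduce}

We may assume that $\disc_n(f)\neq0$, since otherwise the bound is infinite.
Every regular model of $X$ arises from the minimal one by blowing up closed
points, and each blowup increases the Euler characteristic of the geometric
special fiber. So Theorem~\ref{Tmain} is equivalent to the inequality for the
minimal regular model. This model commutes with unramified extension and with
completion (\cite[Proposition~9.3.28]{Liu02}), and these operations change
neither side of the inequality. Thus we may take $K$ complete and $k$
algebraically closed.

A change of coordinates in $\GL_2(\O_K)$ multiplies $\disc_n(f)$ by a unit.
Since $k$ is infinite, we can use one to ensure that no branch point of
$X\to\P^1_K$ specializes to $\infty$. Units of $\O_K$ are now $n$th powers, so
the following assumption, in force from now on, loses no generality.

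\begin{assumption}
The field $K$ is complete, $k$ is algebraically closed, $n\mid\deg(f)$, and
\[
f=\pi_K^bf_1^{d_1}\cdots f_r^{d_r},\qquad 0\leq b<n,\quad 0<d_i<n,\quad r\geq1,
\]
where the $f_i\in\O_K[x]$ are distinct, monic, irreducible, and separable. We
put $K_i=K[x]/(f_i)$ and $n_i=\gcd(n,d_i)$.
\end{assumption}

\section{A Riemann--Hurwitz formula for the Swan conductor}\label{Sswan}

We use three standard facts. The Swan conductor is additive in exact sequences
and is unchanged by reduction modulo $\ell$ (\cite[\S19.3]{Ser77}). The Swan
conductor of a nice curve is independent of $\ell\neq p$
(\cite[Expos\'e~IX, \S4]{SGA7}). Finally, the permutation representation
attached to a finite separable extension $L/K$ has Swan conductor
$\Delta_{L/K}-[L:K]+1$ (\cite[VI, \S2, Corollary to Proposition~4]{Ser79}).

\begin{prop}\label{Pswan}
We have
\[
\chi(X_{\ol K})-\Sw(X/K)=2n-\sum_{i=1}^r(n-n_i)(\Delta_{K_i/K}+1).
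\]
\end{prop}

\begin{proof}
For $Z$ a finite \'etale $K$-scheme or an open subset of a nice curve, set
\[
\psi(Z)=\sum_j(-1)^j\bigl(\dim H^j_c(Z_{\ol K},\F_\ell)
+\Sw H^j_c(Z_{\ol K},\F_\ell)\bigr).
\]
This is additive under removal of closed points. It equals $\Delta_{L/K}+1$ for
$Z=\Spec L$, and $\chi(Z_{\ol K})-\Sw(Z/K)$ for a nice curve $Z$. Hence it does
not depend on the prime $\ell\neq p$.

Let $q\colon Z'\to Z$ be a $\Z/\ell$-torsor between two such schemes. The
regular representation of $\Z/\ell$ over $\F_\ell$ is unipotent, so $q_*\F_\ell$
is a successive extension of $\ell$ copies of the constant sheaf $\F_\ell$ on
$Z$. Therefore $\psi(Z')=\ell\,\psi(Z)$.

The cover $X\to\P^1_K$ is a $\Z/n$-torsor away from the points $\Spec K_i$, and
its reduced fiber over $\Spec K_i$ is a $\Z/n_i$-torsor. Factor these torsors
into steps of prime degree, and at each step take $\ell$ to be that degree. This
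gives
\[
\psi(X)=n\Bigl(2-\sum_i\psi(\Spec K_i)\Bigr)+\sum_in_i\,\psi(\Spec K_i).
\qedhere
\]
\end{proof}

\section{Euler characteristics of minimal resolutions}\label{Srho}

In this section, we introduce the invariant $\rho$ and bound it when $f$ is
locally a monomial. Recall that an excellent normal two-dimensional scheme has a
minimal resolution, that this commutes with localization and with completion at
a point, and that every other resolution is obtained from it by blowing up
closed points (\cite{Lip78}, \cite[\S\S4, 16, 27]{Lip69}).

\begin{defn}
Let $R$ be a reduced excellent local ring of pure dimension $2$ with residue
field $k$. Then $\rho(R)$ is the Euler characteristic of the closed fiber of the
minimal resolution of the normalization of $\Spec R$. We extend $\rho$
additively to finite products of such rings.

For a model $\Y$ of $\P^1_K$, let $\X(\Y)$ be the minimal resolution of the
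normalization of $\Y$ in $K(X)$. For a closed point $P\in\Y$, let $\rho(P)$ be
the Euler characteristic of the fiber of $\X(\Y)\to\Y$ over $P$.
\end{defn}

Blowing up a closed point of a regular surface raises the Euler characteristic
of the fiber by $1$. So the closed fiber of \emph{any} resolution of $\Spec R$
has Euler characteristic at least $\rho(R)$.

Let $R=\widehat\O_{\Y,P}$. Its units are $n$th powers, and normalization
commutes with completion by excellence. Hence
$\rho(P)=\rho(R[z]/(z^n-\varphi))$ whenever $f\sim\varphi\in\O_{\Y,P}$.
Moreover, if $u\in R$ is a nonzerodivisor, $a\geq0$, and $d=\gcd(n,a)$, then
\begin{equation}\label{Esplit}
R[z]/(z^n-u^a)\quad\text{and}\quad\bigl(R[w]/(w^{n/d}-u)\bigr)^{d}
\quad\text{have the same normalization.}
\end{equation}
Indeed, $z^n-u^a=\prod_{\zeta^d=1}(z^{n/d}-\zeta u^{a/d})$. Since $n/d$ and
$a/d$ are coprime, each factor is parametrized birationally by $u=w^{n/d}$ and
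$z=\zeta'w^{a/d}$, for a root of unity $\zeta'$.

\begin{lemma}\label{Lfiber}
Let $\Y$ be a model of $\P^1_K$.
\begin{enumerate}[\upshape (i)]
\item If $\Y$ is regular at $Q$ with parameters $u,v$, and $f\sim u^a$ at $Q$,
then $\rho(Q)=\gcd(n,a)$.
\item Let $E\cong\P^1_k$ be a component of the special fiber at whose generic
point $\Y$ is regular. The preimage of $E$ in $\X(\Y)$ has Euler characteristic
\[
2g_E+\sum_{Q\in E}(\rho(Q)-g_E).
\]
\item If, in addition, $E$ is the reduced fiber of a morphism of models
$\Y\to\Y_0$ over a point $P$, then $\rho(P)$ is at most the quantity in
\textup{(ii)}.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the rings $R[w]/(w^{n/d}-u)$ of \eqref{Esplit} are regular and local,
which proves the claim. This description applies at all points of a dense open
subset $E^\circ\subseteq E$, with $u$ a local equation of $E$. It shows that the
reduced preimage of $E^\circ$ in $\X(\Y)$ is a cyclic \'etale cover of degree
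$g_E$, with Euler characteristic $g_E\chi(E^\circ)$. Adding the fibers over the
remaining points gives (ii). Part (iii) holds because $\X(\Y)$ is a resolution
of the normalization of $\Y_0$ in $K(X)$.
\end{proof}

All our estimates come from the next lemma.

\begin{lemma}\label{Leuclid}
Let $S$ be an excellent regular local ring with residue field $k$ and parameters
$z,u,v$. Let $i\geq1$ and $j\geq0$, and suppose that $R=S/(z^i-uv^j)$ is
reduced. Then $\rho(R)\leq i/\gcd(i,j)$.
\end{lemma}

\begin{proof}
We use induction on $i+j$. If $j=0$, then $R$ is regular and $\rho(R)=1$.
Otherwise, blow up the ideal $(z,v)$ of $S$. The result is regular, and its
closed fiber is $\P^1_k$, with coordinates $z'=z/v$ and $v'=v/z$. Let
$W\to\Spec R$ be the strict transform, which is proper and birational.

If $j\geq i$, then $W$ meets the closed fiber only at $z'=0$, where its equation
is $(z')^i=uv^{j-i}$. The induction hypothesis gives the result.

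If $j<i$, then $W$ contains the closed fiber. In the first chart its equation is
$u=v^{i-j}(z')^i$, so $W$ is regular along an affine line in that fiber. At the
remaining point $v'=0$, its equation is $z^{i-j}=u(v')^j$. Thus
\[
\rho(R)\leq\chi(\mathbb A^1_k)+\frac{i-j}{\gcd(i,j)}\leq\frac{i}{\gcd(i,j)}.
\qedhere
\]
\end{proof}

\begin{prop}\label{Pmonomial}
Let $Q$ be a closed point of a model $\Y$ of $\P^1_K$.
\begin{enumerate}[\upshape (i)]
\item Suppose that $\Y$ is regular at $Q$ with parameters $u,v$, and that
$f\sim u^{a_1}v^{a_2}$. With $g_i=\gcd(n,a_i)$, we have
\[
\rho(Q)\leq ng_2/g_1\qquad\text{and}\qquad\rho(Q)\leq n-|g_1-g_2|.
\]
\item Suppose that $\widehat\O_{\Y,Q}$ is a finite birational extension of
$A[[s]]/(v^m-su^j)$, where $A$ is a complete regular local ring with parameters
$u,v$ and $m,j\geq1$. Suppose also that $f\sim u^a$. With $d=\gcd(n,a)$, we have
\[
\rho(Q)\leq\frac{dm}{\gcd(m,jn/d)}.
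\]
\end{enumerate}
\end{prop}

\begin{proof}
We may take the exponents $a_1,a_2,a$ to be non-negative.

(i) Put $e=n/g_1$ and $d=\gcd(g_1,a_2)\leq g_2$. If $z^n=u^{a_1}v^{a_2}$, then
$z_1=z^e/u^{a_1/g_1}$ satisfies $z_1^{g_1}=v^{a_2}$. By \eqref{Esplit}, with
$g_1$ in place of $n$, the normalization of this intermediate cover consists of
$d$ regular local rings with parameters $u,w$, where $w^{g_1/d}=v$. Over each of
them, the remaining equation is $z^e=u^{a_1/g_1}w^{a_2/d}$, up to a unit. Since
$a_1/g_1$ is prime to $e$, the same Kummer extension is defined by $z^e=uw^j$
for some $j\geq0$. Lemma~\ref{Leuclid} gives $\rho(Q)\leq de\leq ng_2/g_1$. For
the second bound we may assume by symmetry that $g_1\geq g_2$, and then
$ng_2/g_1=n-e(g_1-g_2)\leq n-(g_1-g_2)$.

(ii) The ring $A'=A[w]/(w^{n/d}-u)$ is regular with parameters $w,v$. By
\eqref{Esplit}, the cover has the same normalization as $d$ copies of
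$A'[[s]]/(v^m-sw^{jn/d})$. The latter ring is reduced, since it is obtained from
a reduced ring by extracting a root, of order prime to $p$, of a nonzerodivisor.
Now apply Lemma~\ref{Leuclid}.
\end{proof}

\section{Rephrasing the inequality in local terms}\label{Srephrase}

From now on, $\Y$ denotes a model obtained from $\P^1_{\O_K}$ by successively
blowing up closed points. Its \emph{branch divisor} $B$ is the sum of the prime
divisors $\Gamma$ with $g_\Gamma<n$, or equivalently $g_\Gamma\leq n/2$. A
vertical prime divisor on $\Y$ is regular, and a horizontal one has a discrete
valuation ring as its normalization because $K$ is complete. So each prime
divisor has a single branch at each of its closed points.

For a closed point $P$, let $\delta_P$ be the colength of $\O_{B,P}$ in its
normalization, with $\delta_P=0$ if $P\notin B$. We need two standard properties
of this invariant of reduced divisors (see \cite[Lemmas~3.1 and~3.3]{OS}).
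First, $\delta(C+C')=\delta(C)+\delta(C')+(C,C')$ when $C$ and $C'$ have no
common component. Second, passing to the strict transform under the blowup of a
point of multiplicity $\mu$ lowers the total $\delta$-invariant by
$\mu(\mu-1)/2$.

\begin{defn}\label{Dc}
The \emph{local term} at a closed point $P\in\Y$ is
\[
c(P)=2(n-1)\delta_P+n-\rho(P)-\sum_{\Gamma\ni P}(n-g_\Gamma),
\]
where $\Gamma$ runs over the prime divisors through $P$.
\end{defn}

Only components of $B$ contribute to the sum. By Lemma~\ref{Lfiber}(i), we have
$c(P)=0$ unless $P$ is a singular point of $B$.

\begin{prop}\label{Pglobal}
Let $\Y=\P^1_{\O_K}$, with special fiber $V$, and let $\X_f=\X(\Y)$. Then
\begin{multline*}
(n-1)\nu_K(\disc_n(f))+\Art(\X_f/\O_K)\\
=\sum_{P\in V}c(P)+\sum_{i=1}^r(n_i-1)\Delta_{K_i/K}
-\begin{cases}0&b=0,\\2(g_V-1)&b\geq1.\end{cases}
\end{multline*}
\end{prop}

\begin{proof}
Each horizontal component $\{f_i=0\}$ of $B$ meets $V$ in one point. Summing
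Definition~\ref{Dc} over $V$ and using Lemma~\ref{Lfiber}(ii), we get
\[
\sum_Pc(P)=2(n-1)\sum_P\delta_P+2g_V-\chi((\X_f)_k)-\sum_i(n-n_i).
\]
Together with Proposition~\ref{Pswan}, this yields
\begin{equation}\label{Eart}
\Art(\X_f/\O_K)=\sum_Pc(P)-2(n-1)\sum_P\delta_P
-\sum_i(n-n_i)\Delta_{K_i/K}+2(n-g_V).
\end{equation}

Let $h=f_1\cdots f_r$, and let $\lambda$ be the colength of $\O_K[x]/(h)$ in its
normalization $\prod_i\O_{K_i}$. Comparing the discriminants of these two
lattices gives $\nu_K(\disc h)=\sum_i\Delta_{K_i/K}+2\lambda$. If $b=0$, then
$\disc_n(f)=\disc h$ and $\sum_P\delta_P=\lambda$. If $b\geq1$, then
$\disc_n(f)=\pi_K^{2\deg h-2}\disc h$ and $\sum_P\delta_P=\lambda+\deg h$. Hence
\begin{equation}\label{Edisc}
\nu_K(\disc_n(f))=\sum_i\Delta_{K_i/K}+2\sum_P\delta_P
-\begin{cases}0&b=0,\\2&b\geq1.\end{cases}
\end{equation}
Add $n-1$ times \eqref{Edisc} to \eqref{Eart}, noting that $g_V=n$ when $b=0$.
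\end{proof}

\begin{lemma}\label{Lblowup}
Let $P$ be a point of multiplicity $\mu$ on $B$, and let $E$ be the exceptional
curve of the blowup of $\Y$ at $P$. Then
\[
c(P)\geq\sum_{Q\in E}c(Q)+
\begin{cases}
(n-1)\mu(\mu-1)-n&g_E=n,\\
(n-1)\mu(\mu-3)+n-2g_E&g_E<n.
\end{cases}
\]
\end{lemma}

\begin{proof}
The strict transform of each prime divisor through $P$ meets $E$ in exactly one
point. So the terms $n-g_\Gamma$ of these divisors cancel in $c(P)-\sum_Qc(Q)$,
and Lemma~\ref{Lfiber}(iii) gives
\begin{align*}
c(P)-\sum_Qc(Q)
&=2(n-1)\Bigl(\delta_P-\sum_Q\delta_Q\Bigr)+n-\rho(P)+\sum_Q(\rho(Q)-g_E)\\
&\geq2(n-1)\Bigl(\delta_P-\sum_Q\delta_Q\Bigr)+n-2g_E.
\end{align*}
If $g_E=n$, the new branch divisor is the strict transform of $B$, and
$\delta_P-\sum_Q\delta_Q=\mu(\mu-1)/2$. Otherwise it also contains $E$, which
has intersection number $\mu$ with the strict transform, and the difference is
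$\mu(\mu-3)/2$.
\end{proof}

\section{Weighted blowups at multiplicity $2$ points of the branch divisor}
\label{Sdouble}

At a singular point of $B$, the last term in Lemma~\ref{Lblowup} is negative
only when $\mu=2$ and $g_E<n$. In this section, we bound $c(P)$ directly at such
points. We begin with the case of two branches.

\begin{prop}\label{Ptwo}
Suppose that exactly two components $\Gamma_1,\Gamma_2$ of $B$ pass through $P$,
that both are regular there, and that they meet with multiplicity $m$. Put
$a_i=\ord_{\Gamma_i}f$ and $g_i=g_{\Gamma_i}$. If $m=1$ or $n\nmid a_1+a_2$,
then $c(P)\geq2\max(g_1,g_2)-2$.
\end{prop}

\begin{proof}
Here $\delta_P=m$, so
\begin{equation}\label{Etwo}
c(P)=2(n-1)m-n+g_1+g_2-\rho(P).
\end{equation}
If $m=1$, the claim follows from the bound $\rho(P)\leq n-|g_1-g_2|$ of
Proposition~\ref{Pmonomial}(i).

Let $m\geq2$, and put $a=a_1+a_2$ and $d=\gcd(n,a)$. Since $n$ divides none of
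$a_1$, $a_2$, and $a_1+a_2$, we have $n\geq3$. As $d$ is a proper divisor of
$n$, it follows that $d\leq n-2$.

Choose parameters $u,v$ at $P$ with $\Gamma_1=\{u=0\}$. An equation of
$\Gamma_2$ is a unit times $v^m$ modulo $u$. Since $\Gamma_2$ is regular and
$m\geq2$, we may take this equation to be $u+\epsilon v^m$, with $\epsilon$ a
unit. Blow up the ideal $(u,v^m)$. The reduced fiber over $P$ is a curve
$E\cong\P^1_k$ with coordinate $t=u/v^m$. The chart $u=tv^m$ is regular along
$E$, which is cut out there by $v$, and
\[
f\sim v^{ma}\,t^{a_1}(t+\epsilon)^{a_2}.
\]
Thus $g_E=\gcd(n,ma)\geq d$. By Proposition~\ref{Pmonomial}(i), the values of
$\rho$ at $t=0$ and $t=-\epsilon(P)$ are at most $n-|g_E-g_1|$ and
$n-|g_E-g_2|$. At the other points of $E$ in this chart, $\rho=g_E$ by
Lemma~\ref{Lfiber}(i). At $t=\infty$, the blowup has equation $v^m=su$, where
$s=1/t$, and $f\sim u^a(1+\epsilon s)^{a_2}\sim u^a$. There $\rho\leq dm$ by
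Proposition~\ref{Pmonomial}(ii). Now Lemma~\ref{Lfiber}(iii) gives
\begin{align*}
\rho(P)&\leq-g_E+(n-|g_E-g_1|)+(n-|g_E-g_2|)+dm\\
&\leq2n-|g_1-g_2|+(m-1)(n-2).
\end{align*}
Substituting into \eqref{Etwo}, we obtain $c(P)\geq n(m-2)+2\max(g_1,g_2)-2$.
\end{proof}

For a single branch we use the following normal form, which is valid in every
residue characteristic, including $2$.

\begin{lemma}\label{Lcusp}
Suppose that only one component $\Gamma$ of $B$ passes through $P$, and that it
has multiplicity $2$ there. Put $\delta=\delta_P$ and $m=2\delta+1\geq3$. For
suitable parameters $u,v$ of $A=\O_{\Y,P}$, the divisor $\Gamma$ has equation
\[
F=u^2+\gamma uv^{\delta+1}+\epsilon v^m,\qquad\gamma\in A,\quad
\epsilon\in A^\times.
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the valuation of the normalization of $\O_{\Gamma,P}$. The
semigroup of values of $\O_{\Gamma,P}$ has least positive element $2$ and has
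$\delta$ gaps, so it is generated by $2$ and $m$. Choose $u,v\in A$ with
$\omega(u)=m$ and $\omega(v)=2$. The value of a nonzero nonunit of
$\O_{\Gamma,P}$ can be raised by subtracting a unit times a monomial in $u,v$,
and the ideal $(u,v)\O_{\Gamma,P}$ contains all elements of large value. So this
ideal is maximal. Since $\Gamma$ is singular at $P$, it follows that $u,v$ are
parameters of $A$.

The intersection numbers of $\Gamma$ with $\{v=0\}$ and $\{u=0\}$ are $2$ and
$m$. Hence an equation $F$ of $\Gamma$ is a unit times $u^2$ modulo $v$, and a
unit times $v^m$ modulo $u$. Expanding in powers of $u$ and rescaling, we can
write $F=u^2+\gamma_0uv^i+\epsilon v^m$, where $\epsilon$ is a unit and
$\gamma_0$ is a unit or zero. Since $F$ vanishes on $\Gamma$, the middle term
has value at least $2m$. So either $\gamma_0=0$ or $i\geq\delta+1$.
\end{proof}

\begin{prop}\label{Pone}
In the situation of Lemma~\ref{Lcusp}, put $a=\ord_\Gamma f$. If $n\nmid2a$,
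then $c(P)\geq2g_\Gamma-2$.
\end{prop}

\begin{proof}
Put $g=g_\Gamma$ and $e=n/g$, so that the hypothesis reads $e\geq3$. Let
$\alpha=\gcd(e,2)$ and $\beta=\gcd(e,m)$. Then
\[
\gcd(n,2a)=g\alpha,\qquad\gcd(n,ma)=g\beta,\qquad\gcd(n,2ma)=g\alpha\beta.
\]

Blow up the ideal $(u^2,uv^{\delta+1},v^m)$. Since
$(uv^{\delta+1})^2=v\cdot u^2\cdot v^m$, the result is finite over the blowup of
$(u^2,v^m)$. Over $\Spec A$, it is covered by the spectra of $A[t,\xi]$ and
$A[s,\eta]$, where
\[
t=\frac1s=\frac{u^2}{v^m},\qquad\xi=\frac{u}{v^\delta},\qquad
\eta=\frac{v^{\delta+1}}{u},\qquad\xi^2=tv,\qquad\eta^2=sv.
\]
Both $\xi$ and $\eta$ vanish on the reduced fiber $E$ over $P$. So
$E\cong\P^1_k$, with coordinate $t$, and $E$ maps bijectively to the fiber of
the blowup of $(u^2,v^m)$. Furthermore,
\[
F=v^m(t+\gamma\xi+\epsilon)=u^2(1+\gamma\eta+\epsilon s).
\]

At points of $E$ with $t\neq0,\infty$, the relations $v=\xi^2/t$ and
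$u=\xi v^\delta$ show that $\xi$ generates the ideal of $E$. The blowup is
therefore regular at these points, and
$f\sim\xi^{2ma}(t+\gamma\xi+\epsilon)^a$. Thus $g_E=g\alpha\beta$, and by
Lemma~\ref{Lfiber}(i) we have $\rho=g_E$ on $E$ outside the following three
points.
\begin{itemize}
\item At $t=-\epsilon(P)$, Proposition~\ref{Pmonomial}(i) gives
$\rho\leq ng/g_E=ge/(\alpha\beta)$.
\item At $t=0$, we have $u^2=tv^m$ and $f\sim v^{ma}$.
Proposition~\ref{Pmonomial}(ii), with $u$ and $v$ interchanged, gives
$\rho\leq2g\beta/\gcd(2,me/\beta)=2g\beta/\alpha$.
\item At $t=\infty$, we have $v^m=su^2$ and $f\sim u^{2a}$.
Proposition~\ref{Pmonomial}(ii) gives
$\rho\leq g\alpha m/\gcd(m,2e/\alpha)=g\alpha m/\beta$.
\end{itemize}
By Lemma~\ref{Lfiber}(iii), we conclude that $\rho(P)\leq gT$, where
\[
T=-\alpha\beta+\frac{e}{\alpha\beta}+\frac{2\beta}{\alpha}
+\frac{\alpha m}{\beta}.
\]

We claim that $T\leq(e-1)(m-1)+1$. If $e$ is even, then $e\geq4$ and
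$T=(e/2+2m)/\beta-\beta\leq e/2+2m-1$, so
\[
(e-1)(m-1)+1-T\geq(e-3)\bigl(m-\tfrac32\bigr)-\tfrac32\geq0.
\]
If $e=m=3$, both sides of the claim equal $5$. In the remaining cases $e$ is
odd and $T=\beta+(e+m)/\beta\leq e+m+1$, so
\[
(e-1)(m-1)+1-T\geq(e-2)(m-2)-3\geq0.
\]
This proves the claim. Hence $\rho(P)\leq(n-g)(m-1)+g$, and
\[
c(P)=(n-1)(m-1)+g-\rho(P)\geq(g-1)(m-1)\geq2g-2.\qedhere
\]
\end{proof}

\begin{remark}
For $(e,m)=(3,3)$, $(4,3)$, $(5,3)$, $(3,5)$ we find $T=5$, $7$, $9$, $9$. For
$n=3$ and $m=2$, the proof of Proposition~\ref{Ptwo} gives $\rho(P)\leq7$. These
are the Euler characteristics of the configurations $D_4$, $E_6$, $E_8$, $E_8$,
and $E_6$ that occur in the exceptional cases of \cite[Theorem~1.8]{Ste}. So in
those cases the weighted blowup leads directly to the minimal resolution, which
explains why no curves have to be contracted.
\end{remark}

\section{Proof of the conductor-discriminant inequality}\label{Sproof}

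The following bound is slightly stronger than $c(P)\geq0$. The surplus absorbs
the negative term in Proposition~\ref{Pglobal}.

\begin{prop}\label{Plocal}
Let $\Y$ be as in \S\ref{Srephrase}, let $P$ be a singular point of $B$, and let
$\Gamma$ be any component of $B$ through $P$. Then $c(P)\geq2g_\Gamma-2$.
\end{prop}

\begin{proof}
By embedded resolution (\cite[Theorem~9.2.26]{Liu02}), finitely many blowups of
closed points make the total transform of $B$ a simple normal crossings divisor
above $P$. We use induction on the least number of blowups needed. If it is
zero, Proposition~\ref{Ptwo} applies with $m=1$.

Otherwise, let $\mu\geq2$ be the multiplicity of $B$ at $P$, and let $E$ be the
exceptional curve of the blowup at $P$. The new branch divisor is contained in
the total transform of $B$, so the induction hypothesis holds at its singular
points on $E$. In particular, $c(Q)\geq0$ for all $Q\in E$.

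If $g_E=n$, then Lemma~\ref{Lblowup} gives $c(P)\geq n-2\geq2g_\Gamma-2$.

If $g_E<n$ and $\mu\geq3$, let $Q$ be the point where the strict transform of
$\Gamma$ meets $E$. Both curves lie in the new branch divisor, which is
therefore singular at $Q$. Since $2g_E\leq n$, Lemma~\ref{Lblowup} and the
induction hypothesis give $c(P)\geq c(Q)\geq2g_\Gamma-2$.

Finally, suppose that $g_E<n$ and $\mu=2$. Then $P$ lies on two regular
components of $B$ or on one component of multiplicity $2$. In the notation of
\S\ref{Sdouble}, the integer $\ord_Ef$ is congruent modulo $n$ to $a_1+a_2$ or
to $2a$, respectively. It is not divisible by $n$, so Proposition~\ref{Ptwo} or
Proposition~\ref{Pone} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By \S\ref{Sreduce}, it suffices to show that the right-hand side of the identity
in Proposition~\ref{Pglobal} is non-negative. The terms $(n_i-1)\Delta_{K_i/K}$
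are non-negative, and so are the $c(P)$, by Proposition~\ref{Plocal}. This
settles the case $b=0$. If $b\geq1$, then $V$ is a component of $B$, and the
point $P$ where it meets $\{f_1=0\}$ is singular on $B$.
Proposition~\ref{Plocal} with $\Gamma=V$ gives $c(P)\geq2(g_V-1)$, as required.
\end{proof}

\end{document}
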